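\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aH}{\alpha_{\mathrm H}}

\begin{document}

\title[Sharp regularity by contraction]{Sharp regularity for $p$-Laplacian evolution equations by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $C^{1+\alpha}$ estimate of Amaral, da Silva, Ricarte and Teymurazyan for the parabolic $p$-Laplace equation with a source in $L^{q,r}$. The source enters only through the contraction property of the flow. One iteration covers the singular and the degenerate case, inside and outside of the critical zone. It needs neither a compactness argument nor any previous regularity theory for inhomogeneous equations.

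\bigskip

\noindent\textbf{AMS Subject Classifications MSC 2020:} 35B65, 35K65, 35K67, 35K92.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This note concerns the interior regularity of bounded weak solutions of
\begin{equation}\label{eq}
u_t-\Div A(\nabla u)=f,\qquad A(\xi):=|\xi|^{p-2}\xi,
\end{equation}
in $n$ space dimensions. The source belongs to the anisotropic Lebesgue space $L^{q,r}=L^r_tL^q_x$, where $q,r\in[1,\infty]$, and our standing assumptions are
\begin{equation}\label{cc}\tag{C}
\max\Big\{1,\frac{2n}{n+2}\Big\}<p<\infty,\qquad \kappa:=1-\frac nq-\frac2r>0.
\end{equation}

Solutions of \eqref{eq} with $f=0$ are called $p$-caloric. Their gradients are H\"older continuous (see \cite{D93,DF85,W86}), and we write $\aH$ for the optimal exponent (Definition \ref{dH}). For $p>2$, Lee, Lian, Yun and Zhang \cite{LLYZ} recently related this exponent to the elliptic $C^{p'}$ conjecture. For $p>2$ and sources with $\kappa<0$, the sharp H\"older exponent of $u$ was found by Teixeira and Urbano \cite{TU14}. The range $\kappa>0$ is the subject of the paper \cite{ASRT} by Amaral, da Silva, Ricarte and Teymurazyan. Their main result, \cite[Theorem 3.1]{ASRT}, is a pointwise $C^{1+\alpha}$ estimate with
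\begin{equation}\label{alpha}
\alpha=\min\{\hat\alpha,\aH^-\},\qquad
\hat\alpha:=\frac{\kappa}{1+(p-2)\left(1-\frac1r\right)},
\end{equation}
that is, with any $\alpha\in(0,\hat\alpha]$ smaller than $\aH$. The estimate holds at scale $\rho$ in the critical zone $\{|\nabla u|\le\rho^\alpha\}$, and also outside of it if $p>2$.

The proof in \cite{ASRT} starts from a non-sharp $C^{1+\beta}$ estimate for the inhomogeneous equation. By compactness, this gives a $p$-caloric function close to $u$ in $C^1$. The oscillation of $u$ is then iterated on cylinders of corrected height. Outside of the critical zone a second argument is needed, which distinguishes three ranges of radii and uses the sharp theory of linear equations with $L^{q,r}$ sources.

Our proof rests on a choice of norm. Let $h$ be the $p$-caloric function that agrees with $u$ on the parabolic boundary of a cylinder. The monotonicity of $A$ alone gives the classical contraction estimate
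\[
\sup_t\|(u-h)(\cdot,t)\|_{L^2}\le C\int\|f(\cdot,t)\|_{L^2}\,dt.
\]
This bound is linear in $f$, and it is the same whether the gradient is large or small. We therefore measure the distance from $u$ to affine functions in $L^\infty_tL^2_x$ (with $L^q_x$ in place of $L^2_x$ if $q<2$). After that, every estimate that uses an equation concerns $h$. Since the norm controls each time slice, the pointwise estimate follows from the triangle inequality. Even the continuity of $u$ is obtained as a conclusion. The only results we quote are the solvability of the Cauchy--Dirichlet problem and the classical interior estimates for equations without a source (Proposition \ref{classical}).

The resulting Theorem \ref{main} contains \cite[Theorem 3.1]{ASRT} and is somewhat stronger. It holds on the full intrinsic cylinders. It does not require the condition $(2-p)(1-\frac1r)\le\frac nq+\frac2r$ of \cite{ASRT}. For $p<2$ it also gives an estimate outside of the critical zone.

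The individual tools are known. Iterating a comparison estimate goes back to Campanato \cite{Cam66}, and the scheme of affine approximations to Caffarelli \cite{C89}. Integral norms of $u$ are iterated on intrinsic cylinders in \cite{TU14}. Comparison with solutions of homogeneous equations, at the level of gradients, underlies \cite{BDGLS,KM13,M02}. Estimates that are uniform in the slope of the subtracted affine function, as in Lemma \ref{tilt}, were used by Imbert and Silvestre \cite{IS13} for elliptic equations. We pass from regularity in space to regularity in time with weighted means, as in Giaquinta and Struwe \cite{GS82}; barriers serve the same purpose in \cite{IJS19}. What we add is the observation that the whole iteration closes in the norm in which the flow contracts.

Section \ref{s2} contains the comparison estimate, the estimate for $p$-caloric functions and the properties of the scaling. Theorem \ref{main} is stated and proved in Section \ref{s3}.

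\section{Preliminaries}\label{s2}

We write $Q_R:=B_R\times(-R^2,0]$ and, for a ball $B\subset\R^n$,
\[
\|g\|_B:=\Big(\frac1{|B|}\int_B|g|^m\,dx\Big)^{1/m},\qquad m:=\min\{2,q\}.
\]
Since $q>n$, we have $m>1$, and $m=2$ unless $n=1$. In all cases \eqref{cc} gives $n(p-2)+mp>0$.

\begin{definition}
A function $u$ is a weak solution of \eqref{eq} in $\Omega\times(t_1,t_2]$ if it satisfies the equation in the sense of distributions and belongs to $C(I;L^2(B))\cap L^p(I;W^{1,p}(B))$ for all balls $B\Subset\Omega$ and compact intervals $I\subset(t_1,t_2]$.
\end{definition}

By the value $u(x,t)$ we mean the limit, as $\rho\to0$, of the averages of $u(\cdot,t)$ over $B_\rho(x)$. The proof will show that this limit exists everywhere.

\begin{proposition}\label{classical}
Let $0<R<R'\le1$.
\begin{enumerate}
\item[(a)] Let $h$ be a bounded $p$-caloric function in $Q_1$ with $\sup_t\|h(\cdot,t)\|_{B_1}\le N$. Then in $Q_R$ we have $|h|+|\nabla h|\le C$, and $\nabla h$ is H\"older continuous in $(x,t)$. The exponent and the constants depend only on $n,p,m,N,R$.
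\item[(b)] Let $w$ be a weak solution of $w_t=\Div(\mathcal M\nabla w)$ in $Q_{R'}$, where the matrix $\mathcal M(x,t)$ is uniformly elliptic and H\"older continuous. Then
\[
\sup_{Q_R}\,(|w|+|\nabla w|)\le C\|w\|_{L^m(Q_{R'})},
\]
where $C$ depends only on $n,m,R,R'$ and on the ellipticity constants, H\"older exponent and H\"older norm of $\mathcal M$.
\end{enumerate}
\end{proposition}

Both statements are classical. The bound on $h$ is in \cite[Ch.~V, \S\S4--5]{D93}; for $p<2$ it requires $n(p-2)+mp>0$.\footnote{For $p>2$ the more familiar version, \cite[Ch.~V, Theorem 4.1]{D93}, assumes a local $L^p$ bound, which our hypothesis implies. Let $\zeta$ be a cutoff function, $v=\zeta^kh$ with $k$ large, and $X=\iint|\nabla v|^p$. Caccioppoli's inequality, followed by H\"older's and Sobolev's inequalities on each time slice, gives $X\le C+C\iint|v|^{p(1-1/k)}|h|^{p/k}\le C+CN^{p/k}X^{1-1/k}$. Hence $\iint|v|^p\le CX\le C$.}
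For the bounds on $\nabla h$ see \cite[Chs.~VIII--IX]{D93}, and for (b) see \cite[Ch.~III, \S\S8, 11]{LSU68} or \cite[Chs.~IV, VI]{L96}.

\begin{definition}\label{dH}
The number $\aH$ is the supremum of the exponents $\beta\in(0,1]$ such that, for all $N>0$ and $R<1$, every $p$-caloric function $h$ in $Q_1$ with $|h|\le N$ satisfies
\begin{equation}\label{hom}
\sup_{-R^2<t\le0}\|h(\cdot,t)\|_{C^{1,\beta}(B_R)}\le C(n,p,\beta,N,R).
\end{equation}
\end{definition}

By scaling and covering, it is equivalent to require this for $N=1$ and $R=\frac12$ only. The definition asks only for regularity in space, so $\aH$ is at least as large as the space-time exponent used in \cite{ASRT}.

From now on we fix $\alpha$ as in \eqref{alpha} and $\beta:=\frac12(\alpha+\aH)$. Constants depending only on $n,p,q,r,\alpha$ are called universal and are denoted by $C$. The next lemma is the only estimate that involves the inhomogeneous equation.

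\begin{lemma}\label{comp}
Let $Q=B_\rho\times(-\tau,0]$, and let $u$ be a bounded weak solution of \eqref{eq} in a cylinder containing $\overline Q$. There is a bounded $p$-caloric function $h$ in $Q$ such that
\[
\sup_{-\tau<t\le0}\|(u-h)(\cdot,t)\|_{B_\rho}\le C\rho^{-n/q}\tau^{1-1/r}\|f\|_{L^{q,r}(Q)}.
\]
\end{lemma}

\begin{proof}
The theory of monotone operators \cite[Ch.~2]{Li69} gives a solution $w\in C([-\tau,0];L^2(B_\rho))\cap L^p(-\tau,0;W^{1,p}_0(B_\rho))$ of\footnote{It applies to $f\in L^2(Q)+L^{p'}_tW^{-1,p'}_x$. If $q\ge2$, then $f\in L^2(Q)$. If $q<2$, then $n=1$ and $r>2q'$. In that case put $F(t)=\|f(\cdot,t)\|_{L^q}^{q'}$, an integrable function. Then $\int_{\{|f|\le F\}}f^2\,dx\le F$ and $\int_{\{|f|>F\}}|f|\,dx\le1$, and $L^1\subset W^{-1,p'}$ in one dimension.}
\[
w_t-\Div\big(A(\nabla u)-A(\nabla u-\nabla w)\big)=f,\qquad w(\cdot,-\tau)=0.
\]
Then $h:=u-w$ is $p$-caloric, and it is bounded by the maximum principle. Test the equation for $w$ with $(w^2+\epsilon)^{(m-2)/2}w$, which is an increasing Lipschitz function of $w$. The diffusion term is nonnegative because $A$ is monotone. Dropping it and letting $\epsilon\to0$, we get
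\[
\frac1m\sup_t\|w(\cdot,t)\|_{B_\rho}^m\le\int_{-\tau}^0\|f(\cdot,t)\|_{B_\rho}\|w(\cdot,t)\|_{B_\rho}^{m-1}\,dt.
\]
Hence $\sup_t\|w(\cdot,t)\|_{B_\rho}\le m\int_{-\tau}^0\|f(\cdot,t)\|_{B_\rho}\,dt$, and H\"older's inequality gives the claim.
\end{proof}

The estimate \eqref{hom} has a linear version for the difference between $h$ and an affine function.

\begin{lemma}\label{tilt}
Let $0<\varepsilon\le2$ and $a\in\R^n$ with $1-\varepsilon\le|a|\le1$. Let $h$ be a bounded $p$-caloric function in $Q_1$ and put $w:=h-a\cdot x$. If $\sup_t\|w(\cdot,t)\|_{B_1}\le\varepsilon$, then
\[
\sup_{-1/4<t\le0}\|w(\cdot,t)\|_{C^{1,\beta}(B_{1/2})}\le C\varepsilon.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{classical}(a) and \eqref{hom}, in $Q_{7/8}$ we have universal bounds for the $C^{1,\beta}$ norm of each slice $w(\cdot,t)$ and for a space-time H\"older norm of $\nabla h$. So we may assume $\varepsilon\le\varepsilon_0$, for a universal $\varepsilon_0\le\frac14$ of our choice. By interpolation between $L^m$ and $C^{1,\beta}$ on each slice, we choose it so that $|\nabla h-a|\le\frac14$ in $Q_{7/8}$.

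On the ball $\{|\xi-a|\le\frac14\}$ we have $\frac12\le|\xi|\le\frac54$, so $DA$ is smooth and uniformly elliptic there. Let $h_1,h_2$ be $p$-caloric functions whose gradients are H\"older continuous and take values in this ball. Then Proposition \ref{classical}(b) applies to $h_1-h_2$, with
\[
\mathcal M=\int_0^1DA\big(\nu\nabla h_1+(1-\nu)\nabla h_2\big)\,d\nu.
\]
The pair $h$, $a\cdot x$ gives $|w|+|\nabla w|\le C\varepsilon$ in $Q_{3/4}$. For $|y|\le\frac18$, the pair $h(x+y,t)-a\cdot y$, $h(x,t)$ therefore has difference at most $C\varepsilon|y|$ in $Q_{5/8}$. This second pair gives $|\nabla w(x+y,t)-\nabla w(x,t)|\le C\varepsilon|y|$ in $Q_{1/2}$.
\end{proof}

We turn to the scaling. Put
\[
s:=(2-p)_+\Big(1-\frac1r\Big)\in[0,1).
\]
To a radius $\rho>0$ and a slope $a\in\R^n$ we associate
\[
\mu(\rho,a):=\rho^\alpha+|a|,\qquad
\tau(\rho,a):=\rho^2\mu^{2-p},\qquad
\omega(\rho,a):=\rho^{\alpha(1-s)}\mu^s.
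\]
These will be the size of the gradient, the height of the cylinder and the oscillation of the gradient. Note that $\rho^\alpha\le\omega\le\mu$, and that $\omega$ is just $\rho^\alpha$ when $p\ge2$.

\begin{lemma}\label{scal}
The functions $\mu,\tau,\omega$ have the following properties.
\begin{enumerate}
\item[(i)] If $\rho\le1$, then $\rho^{-n/q}\tau^{1-1/r}\le\rho\,\omega$.
\item[(ii)] If $0<\lambda\le1$, then $\tau(\lambda\rho,a)\le\lambda\tau(\rho,a)$ and
\[
\lambda^\alpha\omega(\rho,a)\le\omega(\lambda\rho,a)\le\lambda^{\alpha(1-s)}\omega(\rho,a).
\]
\item[(iii)] If $|a-b|\le C(\omega(\rho,a)+\omega(\rho,b))$, then the values of each of $\mu,\tau,\omega$ at $(\rho,a)$ and at $(\rho,b)$ agree up to a universal factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d=(2-p)(1-\frac1r)$. Then $d\le s$ and $\kappa=\hat\alpha(1-d)\ge\alpha(1-d)$, so
\[
\rho^{-n/q}\tau^{1-1/r}=\rho^{1+\kappa}\mu^d\le\rho^{1+\alpha}(\mu/\rho^\alpha)^d\le\rho^{1+\alpha}(\mu/\rho^\alpha)^s=\rho\,\omega.
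\]

(ii) Use $\lambda^\alpha\mu(\rho,a)\le\mu(\lambda\rho,a)\le\mu(\rho,a)$ and $\alpha(p-2)<1$. The last inequality follows from \eqref{alpha}, since $\kappa\le1-\frac1r$.

(iii) By Young's inequality, $\omega\le\epsilon\mu+C_\epsilon\rho^\alpha$ for every $\epsilon>0$. Hence
$\mu(\rho,b)\le\mu(\rho,a)+|a-b|\le C\mu(\rho,a)+\frac12\mu(\rho,b)$. The same holds with $a$ and $b$ exchanged.
\end{proof}

\begin{remark}\label{norm}
Let $u$ be a bounded weak solution in $Q_1$, let $K\subset Q_1$ be compact, and let $(x_0,t_0)\in K$. With $N=1+\|u\|_{L^\infty(Q_1)}$, the function
\[
v(x,t)=N^{-1}u(x_0+Rx,\,t_0+N^{2-p}R^pt)
\]
solves \eqref{eq} with a source of norm at most $C(N)R^{p(1-1/r)-n/q}\|f\|_{L^{q,r}(Q_1)}$. The exponent of $R$ is positive by \eqref{cc}. Given $\delta>0$, we can thus fix $R$, independent of $(x_0,t_0)$, so that $v$ is a solution in $Q_2$ with $|v|\le1$ and with a source of norm at most $\delta$. This change of variables multiplies lengths, times and slopes by fixed factors.
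\end{remark}

\section{Sharp regularity estimates}\label{s3}

The critical zone at scale $\rho$ is $S_\rho^\alpha:=\{|\nabla u|\le\rho^\alpha\}$. The intrinsic cylinder with vertex $z_0=(x_0,t_0)$ is
\[
Q^u_\rho(z_0):=B_\rho(x_0)\times\big(t_0-\tau(\rho,\nabla u(z_0)),\,t_0\big].
\]

\begin{remark}\label{cyl}
In the notation of \cite{ASRT}, the height of $Q_\rho^u(z_0)$ is $\rho^\theta$, where $\theta=2+(2-p)\log_\rho(\rho^\alpha+|\nabla u(z_0)|)$. The estimate in that paper is stated on cylinders $\hat Q_\rho$ of height $\rho^{\sigma\theta}$. They equal $Q^u_\rho$ for $p\le2$ and are contained in $Q^u_\rho$ for $p>2$; see \cite[Remark 3.1]{ASRT}.\footnote{That remark corresponds to $\sigma=\max\{1,2/(2+(2-p)\hat\alpha)\}$, while the arXiv text prints a minimum. For $p\ge2$ the minimum gives $\hat Q_\rho=Q^u_\rho$, so we cover both readings. For $p<2$ it must be a misprint; see Remark \ref{ex}.}
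\end{remark}

\begin{theorem}\label{main}
Assume \eqref{cc} and let $\alpha$ be as in \eqref{alpha}. Let $u$ be a bounded weak solution of \eqref{eq} in $Q_1$ with $f\in L^{q,r}(Q_1)$. Then $u$ is differentiable in $x$ at every point. For each compact $K\subset Q_1$ there are $M,\rho_*>0$ such that
\begin{equation}\label{est}
\begin{split}
\sup_{Q^u_\rho(z_0)}\big|u(x,t)-u(z_0)-\nabla u(z_0)&\cdot(x-x_0)\big|\\
&\le M\rho^{1+\alpha}\big(1+\rho^{-\alpha}|\nabla u(z_0)|\big)^s
\end{split}
\end{equation}
for all $z_0=(x_0,t_0)\in K$ and $0<\rho\le\rho_*$. In particular, the supremum is at most $2M\rho^{1+\alpha}$ if $z_0\in S^\alpha_\rho$, and for every $z_0\in K$ if $p\ge2$. The constants depend only on $n,p,q,r,\alpha,K$, $\|u\|_{L^\infty(Q_1)}$ and $\|f\|_{L^{q,r}(Q_1)}$.
\end{theorem}

Observe that the right-hand side of \eqref{est} equals $M\rho\,\omega(\rho,\nabla u(z_0))$.

\subsection{Improvement of the affine approximation}

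Let $\ell$ be an affine function of $x$ with slope $a$. We say that $\ell$ \emph{fits $u$ at $z=(y,t)$ at scale $\rho$} if
\[
\|u(\cdot,t')-\ell\|_{B_\rho(y)}\le\rho\,\omega(\rho,a)\qquad\text{for all }t'\in(t-\tau(\rho,a),t].
\]

\begin{lemma}\label{step}
There are universal $\lambda\in(0,\frac12)$ and $\delta>0$ with the following property. Let $u$ be a bounded weak solution of \eqref{eq} in $Q_2$ with $\|f\|_{L^{q,r}(Q_2)}\le\delta$. Suppose that $\ell$, with slope $a$, fits $u$ at $z=(y,t)\in Q_1$ at a scale $\rho\le1$, and that $\tau(\rho,a)\le1$. Then some $\tilde\ell$, with slope $\tilde a$, fits $u$ at $z$ at scale $\lambda\rho$ and satisfies
\begin{gather}
|\tilde\ell(y)-\ell(y)|+\rho|\tilde a-a|\le C\rho\,\omega(\rho,a),\label{incr}\\
\omega(\lambda\rho,\tilde a)\le\tfrac12\omega(\rho,a),\qquad\tau(\lambda\rho,\tilde a)\le\tfrac14\tau(\rho,a).\label{decr}
\end{gather}
\end{lemma}

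\begin{proof}
Translate $z$ to the origin. Write $\mu,\tau,\omega$ for the values at $(\rho,a)$, and put $\tilde\rho=\lambda\rho$. In this proof the constants $C$ do not depend on $\lambda$ or $\delta$.

\smallskip
\textbf{Step 1: comparison.} Lemma \ref{comp} and Lemma \ref{scal}(i) give a bounded $p$-caloric function $h$ in $B_\rho\times(-\tau,0]$ with
\begin{equation}\label{close}
\sup_t\|(u-h)(\cdot,t)\|_{B_\rho}\le C\delta\rho\,\omega.
\end{equation}
Assume $C\delta\le1$. The function $(h(\rho x,\tau t)-\ell(0))/(\rho\mu)$ is $p$-caloric in $Q_1$. Since $\mu-|a|\le\omega\le\mu$, Lemma \ref{tilt} applies to it with slope $a/\mu$ and $\varepsilon=2\omega/\mu$. Scaling back, for $-\tau/4<t\le0$ we get
\begin{equation}\label{hreg}
\sup_{B_{\tilde\rho}}\big(|h(\cdot,t)-\ell|+\rho|\nabla h(\cdot,t)-a|\big)\le C\rho\,\omega,\qquad
\operatorname*{osc}_{B_{\tilde\rho}}\nabla h(\cdot,t)\le C\lambda^\beta\omega.
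\end{equation}

\smallskip
\textbf{Step 2: the new affine function.} Take a radial $\eta\in C_c^\infty(B_{\tilde\rho})$ with $\eta\ge0$, $\int\eta=1$ and $\int|D^j\eta|\le C\tilde\rho^{\,-j}$ for $j=1,2$. Define
\[
c(t)=\int h(x,t)\eta(x)\,dx,\qquad b(t)=\int\nabla h(x,t)\eta(x)\,dx,
\]
and put $\tilde a=b(0)$ and $\tilde\ell(x)=c(0)+\tilde a\cdot x$. The first inequality in \eqref{hreg} gives \eqref{incr}. Write $\tilde\mu,\tilde\tau,\tilde\omega$ for the values at $(\tilde\rho,\tilde a)$. By \eqref{incr} and Lemma \ref{scal}(iii), (ii),
\begin{equation}\label{new}
C^{-1}\lambda^\alpha\omega\le\tilde\omega\le C\lambda^{\alpha(1-s)}\omega,\qquad\tilde\tau\le C\lambda\tau.
\end{equation}
So \eqref{decr} holds if $\lambda$ is small. Moreover, \eqref{hreg} and \eqref{new} show that in $B_{\tilde\rho}\times(-\tilde\tau,0]$
\begin{equation}\label{slice}
|\nabla h-b(t)|\le\gamma\tilde\omega,\qquad|h-c(t)-b(t)\cdot x|\le2\gamma\tilde\rho\,\tilde\omega,
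\end{equation}
where $\gamma:=C\lambda^{\beta-\alpha}$. The second inequality follows from the first, because $h-c(t)-b(t)\cdot x$ has zero $\eta$-mean and so vanishes somewhere on each slice. We take $\lambda$ so small that $\gamma\le\frac18$.

\smallskip
\textbf{Step 3: $c$ and $b$ are almost constant.} Testing the equation for $h$ with $\eta$ and with its first derivatives gives
\[
\dot c=-\int\big(A(\nabla h)-A(b)\big)\cdot\nabla\eta\,dx,\qquad
\dot b=\int D^2\eta\,\big(A(\nabla h)-A(b)\big)\,dx.
\]
For every $p>1$ we have $|A(\xi)-A(b)|\le C(|b|+e)^{p-2}e$ whenever $|\xi-b|\le e$. By \eqref{slice} we may use this with $\xi=\nabla h$ and $e=\gamma\tilde\omega$.

Let $I\subset(-\tilde\tau,0]$ be the largest interval containing $0$ on which $|b-\tilde a|\le\tilde\omega$. On $I$ we have $\tilde\mu\le|\tilde a|+\tilde\omega\le|b|+2\tilde\omega$ and $|b|\le2\tilde\mu$, so that
\[
\tfrac12\gamma\tilde\mu\le|b|+\gamma\tilde\omega\le3\tilde\mu.
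\]
Consequently, on $I$,
\[
|\dot c|+\tilde\rho\,|\dot b|\le\frac C{\tilde\rho}\,(|b|+\gamma\tilde\omega)^{p-2}\gamma\tilde\omega
\le C\gamma^{\min\{1,p-1\}}\,\frac{\tilde\rho\,\tilde\omega}{\tilde\tau}.
\]
We now fix $\lambda$ so small that also $C\gamma^{\min\{1,p-1\}}\le\frac14$. Integration gives
\[
|c(t)-c(0)|+\tilde\rho\,|b(t)-\tilde a|\le\tfrac14\tilde\rho\,\tilde\omega\qquad\text{for }t\in I.
\]
Since $b$ is continuous, this forces $I=(-\tilde\tau,0]$. Together with \eqref{slice} it yields $|h-\tilde\ell|\le\frac12\tilde\rho\,\tilde\omega$ in $B_{\tilde\rho}\times(-\tilde\tau,0]$.

Finally, by \eqref{close} and \eqref{new}, for $-\tilde\tau<t\le0$ we have
\[
\|u(\cdot,t)-\tilde\ell\|_{B_{\tilde\rho}}\le\Big(\frac12+C\delta\lambda^{-\frac nm-1-\alpha}\Big)\tilde\rho\,\tilde\omega.
\]
Thus $\tilde\ell$ fits $u$ at scale $\tilde\rho$ once $\delta$ is small enough.
\end{proof}

\subsection{Sharp estimates inside and outside of the critical zone}

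\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $z_0$ is the origin $o$ and that $u$ is a solution in $Q_2$ with $|u|\le1$ and $\|f\|_{L^{q,r}(Q_2)}\le\delta$.

Fix any $z=(y,t)\in Q_1$. Since $\omega(1,0)=\tau(1,0)=1$, the function $\ell_0=0$ fits $u$ at $z$ at scale $1$. Lemma \ref{step} then gives, by induction, affine functions $\ell_k$ with slopes $a_k$ that fit $u$ at $z$ at scale $\lambda^k$. Put $\omega_k=\omega(\lambda^k,a_k)$ and $\tau_k=\tau(\lambda^k,a_k)\le1$. By \eqref{incr} and \eqref{decr}, the $\ell_k$ converge to an affine function $\ell_z$, with slope $a_z$, and
\[
|\ell_z(y)-\ell_k(y)|+\lambda^k|a_z-a_k|\le C\lambda^k\omega_k.
\]
By Lemma \ref{scal}(iii), there is a universal $L\ge1$ with $\omega_k\le L\omega(\lambda^k,a_z)$ and $\tau(\lambda^k,a_z)\le L\tau_k$. Given $\rho\le1/L$, choose $k$ with $\lambda^{k+1}<L\rho\le\lambda^k$. Lemma \ref{scal}(ii) gives $\tau(\rho,a_z)\le\tau_k\le1$ and $\omega_k\le C\omega(\rho,a_z)$. Since $\ell_k$ fits $u$ at scale $\lambda^k$, we conclude that
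\begin{equation}\label{camp}
\|u(\cdot,t')-\ell_z\|_{B_\rho(y)}\le C\rho\,\omega(\rho,a_z)\qquad\text{for all }t'\in(t-\tau(\rho,a_z),t].
\end{equation}
Taking $t'=t$ and $\rho\to0$, we see that $u(z)$ is defined and equals $\ell_z(y)$.

Now let $\rho\le1/(2L)$ and $z=(y,t)\in B_\rho\times(-\tau(\rho,a_o),0]\subset Q_1$. We use \eqref{camp} twice on the time slice $t$: at $z$ with radius $\rho$, and at $o$ with radius $2\rho$. Since all norms on the space of affine functions are equivalent,
\[
|u(z)-\ell_o(y)|+\rho|a_z-a_o|\le C\|\ell_z-\ell_o\|_{B_\rho(y)}\le C\rho\big(\omega(\rho,a_z)+\omega(\rho,a_o)\big).
\]
By Lemma \ref{scal}(iii), this bound on $|a_z-a_o|$ implies $\omega(\rho,a_z)\le C\omega(\rho,a_o)$. Therefore
\[
|u-\ell_o|\le C\rho\,\omega(\rho,a_o)\qquad\text{in }B_\rho\times(-\tau(\rho,a_o),0].
\]
As $\omega(\rho,a_o)\to0$ when $\rho\to0$, the function $u(\cdot,0)$ is differentiable at $0$ with gradient $a_o$. The last inequality is then \eqref{est}.

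In the general case, we apply what was just proved to the function $v$ of Remark \ref{norm}. By Lemma \ref{scal}(ii), multiplying the radius by $\Lambda\ge1$ multiplies $\tau$ by at least $\Lambda$ and $\omega$ by at most $\Lambda$. Hence, for a large $\Lambda$ depending on $N$ and $R$, the change of variables maps $Q^u_\rho(z_0)$ into $Q^v_{\Lambda\rho}(o)$. The estimate for $v$ at radius $\Lambda\rho$ then gives \eqref{est} for $u$, for all $\rho\le\rho_*:=1/(2L\Lambda)$.
\end{proof}

We close with two examples in the singular case.

\begin{remark}\label{ex}
Let $p<2$ and $q=\infty$, and take $r>2$ so close to $2$ that $\hat\alpha<\aH$. Then $\alpha=\hat\alpha$ is admissible, and $\hat\alpha>\kappa=1-\frac2r$.

The last factor in \eqref{est} cannot be improved. For $|a|\le1$ and $\tau=\tau(\rho,a)<1$, the function $u=a\cdot x+\tau^{-1/r}(t+\tau)_+$ has a source of norm $1$. At the origin, the left-hand side of \eqref{est} equals $\tau^{1-1/r}=\rho\,\omega(\rho,a)$.

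Nor can the height of the cylinder at a critical point be increased to $\rho^2$, as the minimum mentioned in the footnote to Remark \ref{cyl} would require. If $1+\kappa<2\nu<1+\hat\alpha$, then $u=|t|^\nu$ has zero gradient and a source in $L^{\infty,r}$. Its oscillation on $Q_\rho$ is $\rho^{2\nu}$, which is not $O(\rho^{1+\hat\alpha})$.
\end{remark}

\end{document}
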